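\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,bm}
\begin{document}

\title{Van der Waals and Logarithmic Terms in the Effective Mass of $^3$He
Atoms in $^3$He-$^4$He Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krotscheck, Saarela, Sch\"orkhuber, and Zillich have represented the effective
mass of $^3$He in superfluid $^4$He by a fit containing the powers $x^{2/3}$,
$x$, $x^{5/3}$, and $x^{7/3}$ of the concentration. We derive the
low-concentration expansion without assuming weak coupling to the host, and
find that it also contains terms $x^{4/3}$ and $x^{5/3}\ln x$. The logarithm is
the first one in the series, and we obtain its coefficient exactly. We give the
coefficient of $x^{4/3}$ in closed form in terms of one- and two-atom
parameters, apart from one pure number that multiplies the fourth power of the
scattering length. That number is absent in a fully polarized mixture. At zero
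pressure, the van der Waals tail of the helium potential alone contributes
$-7.7\,x^{4/3}$ to $m^*/m_3$.
\end{abstract}
\maketitle

A $^3$He atom moving through superfluid $^4$He sets the host in motion and
acquires a hydrodynamic mass $m_H\approx2.2\,m_3$. At a finite concentration
$x$, exchange and scattering among the $^3$He atoms change this into the
Fermi-liquid mass $m^*(x)$ that is measured \cite{Yorozu,Simons}. Experiments
reach $m_H$ only by extrapolation, so the functional form of $m^*(x)$ matters.
Krotscheck {\it et al.\/} \cite{KSSZ,KPSSZ} calculated $m^*(x)$ from a
one-phonon self-energy with correlated-basis interactions. They obtained good
agreement with the data and summarized their results by a fit with the powers
$x^{2/3}$, $x$, $x^{5/3}$, and $x^{7/3}$. The subject of this paper is the
exact expansion beyond first order in $x$.

The lower orders are understood from the dilute Fermi gas. Galitskii's
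second-order mass \cite{Galitskii}, applied to the mixtures by Bashkin and
Meyerovich \cite{BM}, determines the term $x^{2/3}$. For short-ranged, Galilean
invariant interactions, Platter, Hammer, and Mei{\ss}ner \cite{PHM} have added
the term of order $x$. The fourth order in the Fermi momentum is known for the
energy of that gas \cite{WDS}, but to our knowledge not for its effective mass.
The mixture poses two further problems: the host defines a preferred frame, and
the forces between the $^3$He atoms have long-ranged parts. We shall see that
both affect the term $x^{4/3}$, and that the long-ranged forces produce a
logarithm.

We start from the Hamiltonian of Ref.~\cite{KSSZ}, in which all atoms interact
through the same pair potential \cite{Aziz}, with the asymptotic form
$-C_6/r^6+O(r^{-8})$. Our method is low-energy effective field theory
\cite{HF}. The results therefore have the same standing as the expansions of
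Lee and Yang \cite{LY} and of Galitskii: they are exact order by order, but are
not mathematical theorems about the Hamiltonian. We assume that phonons are the
only gapless excitations of the host, and that two $^3$He atoms have a finite
scattering length $a$ and no bound state. The $^3$He component is taken to be a
normal Fermi liquid at $T=0$, since pairing effects are exponentially small.

We set $\hbar=1$ and $m\equiv m_H$, and work at a fixed chemical potential
$\mu$ of the $^4$He. All parameters refer to the pure host, which has number
density $\rho_4$ and sound velocity $c_s$. Fixing the pressure instead shifts
$\mu$ by $O(k_F^5)$, by the Gibbs-Duhem relation. Likewise, using
$k_F^3=3\pi^2\rho_4x$ for the Fermi momentum changes $m^*$ by $O(k_F^5)$. Both
effects lie beyond the order we keep.

Consider first a single $^3$He atom, with the spectrum
\begin{equation}
\epsilon(p)=\epsilon_0(\mu)+\frac{p^2}{2m}\left(1+bp^2+b_2p^4+\dots\right).
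\label{spectrum}
\end{equation}
The atom displaces $d\epsilon_0/d\mu=1+\alpha$ host atoms, where $\alpha$ is
the excess volume parameter \cite{BBP}. Slow motions of the host are described
by a phase $\phi$, with the velocity ${\bf v}=\nabla\phi/m_4$ and the local
chemical potential $\tilde\mu=\mu-\partial_t\phi-m_4v^2/2$. The Lagrangian
density of the host is its pressure as a function of $\tilde\mu$ \cite{SW}.
Its quadratic part is
$\frac12(d\rho_4/d\mu)(\partial_t\phi)^2-\frac12m_4\rho_4v^2$. Galilean
invariance of the whole liquid fixes the Lagrangian of a slow impurity
\cite{BE},
\begin{equation}
L=-\epsilon_0(\tilde\mu)+\tfrac12m_3\dot{\bf r}^2
+\tfrac12(m-m_3)(\dot{\bf r}-{\bf v})^2 .
\end{equation}
We expand to second order in $\phi$ and drop the total derivative
$(1+\alpha)\,d\phi/dt=(1+\alpha)(\partial_t\phi+m_4\dot{\bf r}\cdot{\bf v})$.
The Hamiltonian of the atom becomes
\begin{equation}
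h=\frac{p^2}{2m}+\frac Dm\,{\bf p}\cdot{\bf v}+\frac{Bm_4}2v^2
+\frac12\frac{d\alpha}{d\mu}(\partial_t\phi)^2 ,
\label{himp}
\end{equation}
where
\begin{equation}
D=(1+\alpha)m_4+m-m_3,\qquad B=\frac{D(D-m)}{m\,m_4},\qquad
A=\rho_4\frac{d\alpha}{d\rho_4}.
\end{equation}
The numbers $A$ and $B$ are the coefficients of the Baym-Ebner amplitude
$A+B\cos\theta$ for the scattering of a phonon \cite{BE,BBPe}. In this
representation an atom at rest has no linear coupling to the phonons. The
static phonon-induced attraction is part of $a$.

We must next decide which processes contribute. The fermions have momenta of
order $k\equiv k_F$. In the standard counting \cite{HF}, a two-body vertex with
$d$ powers of momentum contributes a factor $k^{1+d}$ to $m/m^*$, and a
three-body vertex a factor $k^{4+d}$. The coefficients $b$ and $b_2$ count as
$k^2$ and $k^4$. For two spin states the Pauli principle removes the three-body
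vertex with $d=0$, and isotropy removes the one with $d=1$. Three-body forces
thus begin at order $k^6$. Phonon lines fall into three regions \cite{BS}.

(i) {\it Momentum $k$, frequency $k^2/m$.} The phonon is instantaneous. Its
source is the $^3$He current ${\bf j}\sim k^4$, so that $v\sim k^4$ and
$\partial_t\phi\sim k^5$. The terms $D\,{\bf j}\cdot{\bf v}$ and
$m_4\rho_4v^2/2$ are of order $k^8$, compared with $k^5$ for the kinetic energy
density. They generate a vertex with $d=2$. A coupling of the $^3$He density to
$\nabla\cdot{\bf v}$ is forbidden by time reversal. All other terms, such as
$(\partial_t\phi)^2$ and $p^2\partial_t\phi$, are smaller by at least $k^2$.

(ii) {\it Momentum $k$, frequency $c_sk$.} A slow atom cannot keep this energy,
so these phonons are exchanged in pairs. The leading process uses the quadratic
terms of Eq.~(\ref{himp}) at both ends and has $d=4$. Using the linear vertex
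instead costs at least a factor $k/mc_s$.

(iii) {\it Momentum $k^2/mc_s$, frequency $k^2/m$.} The phase space is smaller
than in region (i) by $(k/mc_s)^3$. These phonons first enter at order $k^6$.

Three long-ranged forces remain to be calculated. The first is the backflow
interaction of region (i) \cite{BBP,BP}. Minimizing
$m_4\rho_4v^2/2+D\,{\bf j}\cdot{\bf v}$ over longitudinal fields gives the
energy density $-D^2j_L^2/2m_4\rho_4$, where ${\bf j}_L$ is the longitudinal
current. The component with zero wave number is absent because the host is at
rest.

The second force comes from the pair potential. Through order $q^4$, the only
non-analytic term in its Fourier transform is $-(\pi^2/12)C_6q^3$, which is
familiar from the phonon spectrum of pure $^4$He \cite{KP}. This term vanishes
as $q\to0$ and may be treated as a perturbation at long wavelengths. It couples
to the total density of atoms, regardless of isotope. To find the $^4$He part
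of that density, we add a potential $U$ acting on the $^4$He, which replaces
$\tilde\mu$ by $\tilde\mu-U$, and differentiate with respect to $U$. Each
quasiparticle then consists of one $^3$He atom and $-(1+\alpha)$ host atoms, or
$-\alpha$ atoms in all. Corrections contain $\partial_t\phi$ or two further
powers of momentum. Two quasiparticles therefore feel the potential
$-\alpha^2C_6/r^6$. The same cancellation makes the contact interaction small
\cite{BBP}.

The third force is the two-phonon exchange of region (ii). According to
Eq.~(\ref{himp}), an atom at the origin multiplies the coefficient of
$(\partial_t\phi)^2$ in the host Lagrangian by $1-A\delta({\bf r})/\rho_4$, and
that of $v^2$ by $1+B\delta({\bf r})/\rho_4$. At the imaginary frequency
$ic_s\eta$ the phonon propagator is $G=e^{-\eta r}/4\pi r$. The part of the
zero-point energy that is bilinear in two such defects is
\begin{equation}
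V_C(r)=-\frac{c_s}{2\pi\rho_4^2}\int_0^\infty\!d\eta\,
\left[A^2\eta^4G^2-2AB\eta^2(\nabla G)^2+B^2(\partial_i\partial_jG)^2\right].
\end{equation}
With $y=\eta r$, the bracket equals $e^{-2y}/16\pi^2r^6$ times
$A^2y^4-2ABy^2(1+y)^2+B^2(6+12y+10y^2+4y^3+y^4)$. Hence
\begin{equation}
V_C(r)=-\frac{C_7}{r^7},\qquad
C_7=\frac{c_s\,(3A^2-14AB+43B^2)}{128\pi^3\rho_4^2}.
\label{C7}
\end{equation}
Forces of this type are known in other settings \cite{Casimir}. The $B^2$ term
agrees with the result of Fujii, Hongo, and Enss \cite{FHE} for heavy, weakly
coupled impurities. Equation~(\ref{C7}) includes recoil and holds at any
coupling.

We can now write down the interaction for the process
${\bf p}_1,{\bf p}_2\to{\bf p}_3,{\bf p}_4$. Let
${\bf K}={\bf p}_1+{\bf p}_2$ be the total momentum, $\bm\kappa$ and
$\bm\kappa'$ the relative momenta $({\bf p}_1-{\bf p}_2)/2$ and
$({\bf p}_3-{\bf p}_4)/2$, and ${\bf q}={\bf p}_1-{\bf p}_3$. With
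$\omega_1=(p_1^2-p_3^2)/2$ and $\omega_2=(p_4^2-p_2^2)/2$,
\begin{align}
V={}&\frac{4\pi}m\left[a+w_0\frac{\kappa^2+\kappa'^2}2+w_KK^2
+3w_1\,\bm\kappa\cdot\bm\kappa'-w_d\frac{\omega_1\omega_2}{q^2}\right]
\nonumber\\
&-\frac{\pi^2}{12}\alpha^2C_6\,q^3+\frac\pi{30}C_7\,q^4\ln q+\dots,
\qquad w_d=\frac{D^2}{4\pi m\,m_4\rho_4}.
\label{Veff}
\end{align}
The omitted terms have $d\ge4$, and those with $d=4$ are free of logarithms.
The bracket contains all contact terms with $d\le2$ that the symmetries allow.
We drop power divergences in loop integrals, as in dimensional regularization.
The volumes $w_0$, $w_K$, and $w_1$ are then coefficients of the on-shell
amplitude of two atoms in pure $^4$He. For $b=0$ one has $w_0=a^2r_e/2$, where
$r_e$ is the effective range.

Since the $^3$He component alone is not Galilean invariant, Landau's relation
between $m^*$ and $F_1^s$ must be modified \cite{BP,KPSSZ}. Let $E[n]$ be the
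energy density as a functional of the quasiparticle occupations, with the host
at rest. Let
$F=f_{\uparrow\uparrow}+f_{\uparrow\downarrow}$ be its second variation at two
Fermi momenta ${\bf p}$ and ${\bf p}'$ that enclose the angle $\theta$.
Shifting the Fermi sphere by a small momentum ${\bf u}$ costs the energy
$\frac12\rho_3u^2[1/m^*+k_F\langle F\cos\theta\rangle/2\pi^2]$, where $\rho_3$
is the $^3$He density and the brackets denote the angular average. Therefore
\begin{equation}
\frac m{m^*}=\frac m{\rho_3}\frac{\partial^2E}{\partial u^2}
-N\langle F\cos\theta\rangle,\qquad N=\frac{mk_F}{2\pi^2}.
\label{master}
\end{equation}
This relation is linear in $E$, so all contributions to $m/m^*$ add. It
requires $F$ only on the Fermi surface. With $s=\sin(\theta/2)$ we have
$|{\bf p}-{\bf p}'|=2k_Fs$ and
$\langle F\cos\theta\rangle=\int_0^12s(1-2s^2)F\,ds$. In particular,
\begin{equation}
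-N\langle|{\bf p}-{\bf p}'|^n\cos\theta\rangle
=\frac{mk_F}{\pi^2}\,\frac{n\,(2k_F)^n}{(n+2)(n+4)}.
\label{power}
\end{equation}

The spectrum (\ref{spectrum}) contributes $1+2bk_F^2+3b_2k_F^4$ to $m/m^*$. To
first order in $V$, the function $F$ is twice the forward amplitude minus the
exchange amplitude. The $w_0$, $w_1$, and $w_K$ terms then give
$(w_0+9w_1-4w_K)k_F^3/3\pi$ through Eq.~(\ref{power}). The backflow term
vanishes on the Fermi surface. The first term of Eq.~(\ref{master}) adds
$8\pi\rho_3w_K+2\pi\rho_3w_d/3$. The van der Waals force acts through exchange
only, with $F=(\pi^2/12)\alpha^2C_6|{\bf p}-{\bf p}'|^3$, and gives
\begin{equation}
\delta(m/m^*)=\tfrac2{35}\,m\alpha^2C_6\,k_F^4 .
\label{vdw}
\end{equation}

By the counting above, the other terms of order $k_F^4$ are proportional to
$aw$, $a^2b$, and $a^4$, where $w$ is any of the four volumes. We calculate the
first two kinds from the second-order energy. The vertex $g=4\pi a/m$ acts only
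between opposite spins, so that
\begin{equation}
E^{(2)}=\sum W(12;34)\,\frac{n_1n_2(1-n_3-n_4)}\Delta,\qquad
\Delta=\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4 .
\label{E2}
\end{equation}
Here $W=V^2$, the states 1 and 3 have spin up, and 2 and 4 have spin down. Sums
stand for $\int d^3p/(2\pi)^3$ over the independent momenta, with principal
values. The cross terms in $W$ are $2g^2/a$ times the corresponding terms of
the bracket in Eq.~(\ref{Veff}). The $w_1$ term drops out because it is odd
under $3\leftrightarrow4$. We thus need $W=g^2I$ for the three insertions
\begin{equation}
I_0=(\kappa^2+\kappa'^2)/2,\qquad I_K=K^2,\qquad I_d=\omega_1\omega_2/q^2,
\end{equation}
and also the term linear in $b$ for $W=g^2$. We use the units $k_F=m=1$ for
this calculation.

The first term of Eq.~(\ref{master}) follows in each case from the Lee-Yang
energy \cite{LY}, which is $E^{(2)}=g^2N^2\rho_3\,e$ with $e=(11-2\ln2)/70$.
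The shift leaves $I_0$ unchanged, and sends ${\bf K}\to{\bf K}+2{\bf u}$ and
$\omega_i\to\omega_i+{\bf q}\cdot{\bf u}$. Averaged over the direction of
${\bf u}$, the second derivatives of $I_K$ and $I_d$ are $8$ and $2/3$. The
same average of $b|{\bf p}+{\bf u}|^4/2$ contains the term $5bu^2p^2/3$. This
multiplies $\Delta$ by $1+10bu^2/3$, so the factor for $b$ is $-20/3$.

For the second term we differentiate Eq.~(\ref{E2}) twice. With
$\bar W=W(12;34)+W(12;43)$, ${\bf K}={\bf p}+{\bf p}'$, and
${\bf q}={\bf p}-{\bf p}'$, the result is
\begin{equation}
F=\frac12\sum_{\bf l}\bar W({\bf p},{\bf p}';{\bf l},{\bf K}-{\bf l})
\frac{1-n_{\bf l}-n_{{\bf K}-{\bf l}}}\Delta
+2\sum_{\bf l}\bar W({\bf p},{\bf l};{\bf p}',{\bf l}+{\bf q})
\frac{n_{\bf l}}{\Omega},
\label{Landau}
\end{equation}
where $\Omega=\epsilon_{{\bf l}+{\bf q}}-\epsilon_{\bf l}$. We write
$\ell=\ln[(1+s)/(1-s)]$ and use $\sum n_{\bf l}=N/3$ together with the
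elementary integrals
\begin{align}
\Pi&=\sum\frac{1-n_{\bf l}-n_{{\bf K}-{\bf l}}}\Delta
=N\left[1-\frac{s\ell}2\right],\nonumber\\
\chi&=2\sum\frac{n_{\bf l}}\Omega
=N\left[\frac12+\frac{1-s^2}{4s}\ell\right],\nonumber\\
\chi_2&=2\sum\frac{l^2n_{\bf l}}\Omega
=N\left[\frac1{12}+\frac{s^2}4+\frac{1-s^4}{8s}\ell\right].
\end{align}
In the first sum of Eq.~(\ref{Landau}), $I_K=4(1-s^2)$ and $I_0=s^2-\Delta/2$.
In the second, $I_K=({\bf p}+{\bf l})^2$ and
$I_0=s^2+({\bf p}'-{\bf l})^2/4$. Averaged over rotations about ${\bf q}$, both
squares equal $1-2s^2+l^2+\Omega$. With $Y=(1-2s^2)\chi+\chi_2+2N/3$ we obtain
\begin{align}
\frac{F_0}{g^2}&=s^2\Pi+\frac N3+2s^2\chi+\frac Y2
=N\left[\frac{23}{24}+\frac{13s^2}8+\frac{3+2s^2-13s^4}{16s}\ell\right],
\label{F0}\\
\frac{F_K}{g^2}&=4(1-s^2)\Pi+2Y
=N\left[\frac{13}2-\frac{11s^2}2+\frac{3-14s^2+11s^4}{4s}\ell\right].
\label{FK}
\end{align}

For $W=g^2$, Eq.~(\ref{Landau}) reads $F=g^2(\Pi+2\chi)$, and $b$ enters
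through the denominators. It multiplies $\Omega$ by $1+2b(l^2+\Omega)$, so that
$\delta\chi=-2b(\chi_2+2N/3)$. It changes $\Delta=s^2-\kappa'^2$ by
$b[\Delta(2-\Delta)-({\bf K}\cdot\bm\kappa')^2]$. The resulting double pole can
be integrated by parts, using
\begin{equation}
\frac{({\bf K}\cdot\bm\kappa')^2}{\Delta^2}
=\frac12({\bf K}\cdot\bm\kappa')\,{\bf K}\cdot\nabla_{\kappa'}\frac1\Delta .
\end{equation}
On the two Fermi spheres $\Delta=\pm{\bf K}\cdot\bm\kappa'$. The surface terms
are thus proportional to the angular average of ${\bf K}\cdot{\bf l}$ and
vanish, and the double pole integrates to $-K^2\Pi/2$. This gives
$\delta\Pi=-b[(4-2s^2)\Pi+2N/3]$ and
\begin{equation}
\frac{F_b}{g^2b}=N\left[-\frac{23}3+s^2-\frac{1-4s^2+s^4}{2s}\ell\right].
\label{Fb}
\end{equation}
The angular averages of Eqs.~(\ref{F0}), (\ref{FK}), and (\ref{Fb}) follow from
$\int_0^1s^{2j}\ell\,ds=(2\ln2+\sum_{i=1}^j1/i)/(2j+1)$. They are listed in
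Table~\ref{tab}.

The backflow insertion is not a polynomial, and we treat it differently. The
terms of Eq.~(\ref{Landau}) in which the phonon carries ${\bf p}-{\bf p}'$
vanish, since $\omega_1=0$ there. In the others we take the phonon momentum
${\bf Q}$ as the integration variable. Let $n_\pm$ and $\xi_\pm$ be the
occupation and the energy, measured from the Fermi level, at
${\bf p}'\pm{\bf Q}$, and let $n$ and $\xi$ be those at ${\bf p}-{\bf Q}$. Then
\begin{equation}
\frac{F_d}{g^2}=\sum_{\bf Q}\frac1{Q^2}\left[
(1-n-n_+)\frac{\xi\xi_+}{\xi+\xi_+}+(n-n_-)\frac{\xi\xi_-}{\xi_--\xi}\right].
\end{equation}
Set $z=Q/2$, $y_1=-{\bf p}\cdot\hat{\bf Q}$, and
$y_2=\pm{\bf p}'\cdot\hat{\bf Q}$ in the first and second term, respectively.
The energies are then $QZ_1$ and $QZ_2$, with $Z_i=z+y_i$. The first term is
nonzero for $Z_1Z_2>0$ and the second for $Z_1Z_2<0$, and each equals
$QZ_1Z_2/(|Z_1|+|Z_2|)$. Averaging over the azimuths about ${\bf Q}$ replaces
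$\cos\theta$ by $\mp y_1y_2$. Hence $\langle F_d\cos\theta\rangle=-g^2NJ$, with
\begin{equation}
J=\int_0^\infty\!z\,dz\int_{-1}^1\!dy_1\int_{-1}^1\!dy_2\;
y_1y_2\,\frac{|Z_1Z_2|}{|Z_1|+|Z_2|}.
\end{equation}
The linear divergence of $J$ is to be dropped. We extend $z$ to the whole real
axis by symmetry and substitute $\zeta=z+(y_1+y_2)/2$. The shift leaves the
finite part unchanged, because its effects at the two ends cancel. With
$\sigma=|y_1+y_2|/2$ and $\tau=|y_1-y_2|/2$, we find
$J=\int dy_1dy_2\,y_1y_2H(\sigma,\tau)$, where
\begin{equation}
H=\int_0^\infty\!d\zeta\,
\frac{\max(\zeta,\sigma)\,|\zeta^2-\tau^2|}{2\max(\zeta,\tau)}
=\begin{cases}
\dfrac{\sigma^3+7\sigma\tau^2}{12}-\dfrac{\sigma\tau^2}2\ln\dfrac\sigma\tau,
&\sigma>\tau,\\[3mm]
\dfrac{11\tau^3}{24}+\dfrac{\sigma^2\tau}4-\dfrac{\sigma^4}{24\tau},
&\sigma<\tau.
\end{cases}
\end{equation}
This function is homogeneous of degree three. We may restrict the integral to
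$|y_2|<y_1$, which is a quarter of the square, put $y_2=\pm ty_1$, and
integrate over $y_1$. With $\sigma=(1+t)/2$ and $\tau=(1-t)/2$,
\begin{align}
J&=\frac47\int_0^1t\,dt\left[-\frac{3\sigma^3}8+\frac{\sigma\tau^2}3
+\frac{\tau^4}{24\sigma}-\frac{\sigma\tau^2}2\ln\frac\sigma\tau\right]
\nonumber\\
&=\frac47\left[-\frac{147}{1280}+\frac7{1440}
+\left(\frac{667}{11520}-\frac{\ln2}{12}\right)
+\left(\frac{\ln2}{60}-\frac3{160}\right)\right]
=-\frac{17+16\ln2}{420}.
\end{align}
This completes Table~\ref{tab}. Its last column, $\Gamma$, is the contribution
to $m/m^*$ in units of $g^2N^2=4a^2/\pi^2$.

Two known results provide checks. The first row of the table is Galitskii's
mass. For the second row we use the relation
$d\mu_3/dk_F=k_F/m^*+k_F^2\langle F\rangle/2\pi^2$ for the $^3$He chemical
potential. Applied to an energy density $g^2N^2\rho_3e_0\propto k_F^9$, it reads
$18e_0=\Gamma+\langle F_0\rangle/g^2N$. Equation~(\ref{F0}) gives
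$\langle F_0\rangle/g^2N=41/30+(4/15)\ln2$, and thus
$e_0=(167-24\ln2)/1890$. The corresponding energy per particle is
$0.06449\,k_F^4a^3r_e$ times the Fermi energy, which is the known
effective-range correction \cite{Kaiser,WDS}.

We now turn to the logarithms, following the method of Refs.~\cite{BN,HF}. By
dimensional analysis, a diagram built from power-law vertices is a pure power
of $k_F$ unless it diverges logarithmically. In a three-dimensional Fermi
liquid the infrared singularities of $F$, such as the Cooper logarithm at
$\theta=\pi$, are integrable. The ultraviolet divergences are those of few-body
amplitudes in the pure host, and each must be absorbed by a local vertex of the
same order. No three-body vertex is available through order $k_F^5$. The
spectrum of one atom has no logarithm, because the energy denominators
$c_sq-{\bf p}\cdot{\bf q}/m+q^2/2m$ can be expanded in ${\bf p}$ uniformly in
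$q$. It remains to examine the two-body ladders of $V$ through degree four in
the momenta. Each loop raises the degree by one, so there are three cases.

First, consider ladders of contact vertices, possibly with an insertion of $b$
or with a backflow vertex at one end. These are products of one-loop integrals
of rational functions. The term of degree $-3$ in such an integrand is odd in
the loop momentum, so there is no logarithm.

Second, a backflow vertex may stand between two vertices $g$. In terms of the
two relative loop momenta,
$4\omega_1\omega_2=({\bf q}\cdot{\bf K})^2-(l^2-l'^2)^2$ with
${\bf q}={\bf l}-{\bf l}'$. Under simultaneous rotations of ${\bf l}$ and
${\bf l}'$ the first term averages to $q^2K^2/3$, and the vertex reduces to a
contact term. In the second term we write
$l^2-l'^2=(l^2-\kappa^2)-(l'^2-\kappa^2)$. Each part of the square then cancels
at least one propagator. What remains is the integral of a polynomial divided
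by $|{\bf l}-{\bf l}'|^2$, which is a pure power divergence. Again there is no
logarithm.

Third, the van der Waals vertex may be combined with one vertex $g$. For
$l>\kappa$ the angular average of $|{\bf l}-\bm\kappa|^3$ is
$l^3+2l\kappa^2+\kappa^4/5l$, so this process gives
\begin{equation}
2g\,\frac{\pi^2\alpha^2C_6}{12}\int^\Lambda\!\frac{l^2dl}{2\pi^2}\,
\frac{m}{l^2-\kappa^2}\left(l^3+2l\kappa^2+\frac{\kappa^4}{5l}\right)
\longrightarrow\frac{16\pi}{15}\,a\alpha^2C_6\,\kappa^4\ln\frac\Lambda\kappa .
\label{slog}
\end{equation}
Here $\Lambda$ is a cutoff, and we have kept the $1/l$ term of the integrand.
Equation~(\ref{slog}) agrees with the known logarithm in the phase shift of a
$1/r^6$ potential \cite{HS}.

The only logarithms are therefore Eq.~(\ref{slog}) and the $C_7$ term of
Eq.~(\ref{Veff}). Both have $d=4$ and are independent of ${\bf K}$, so they
enter Eq.~(\ref{master}) at first order and only through $F$. The first acts in
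the $s$ wave, with $\kappa=|{\bf p}-{\bf p}'|/2$, and the second acts through
exchange. Together they give
\begin{equation}
F_{\rm log}=-\frac\pi{30}\left(C_7+2a\alpha^2C_6\right)
|{\bf p}-{\bf p}'|^4\ln k_F ,
\end{equation}
to which we apply Eq.~(\ref{power}) with $n=4$.

Collecting all contributions, we arrive at our main result,
\begin{equation}
\frac{m_H}{m^*}=1+c_2k_F^2+c_3k_F^3+c_4k_F^4+c_Lk_F^5\ln k_F+O(k_F^5),
\label{result}
\end{equation}
with
\begin{align}
c_2={}&2b-\frac8{15\pi^2}(7\ln2-1)\,a^2,\\
c_3={}&\frac{3w_0+12w_K+27w_1+2w_d}{9\pi}+\gamma_3a^3,\\
c_4={}&3b_2+\frac2{35}m_H\alpha^2C_6+\gamma_4a^4\nonumber\\
&-\frac{2a}{105\pi^2}\Big[2(104\ln2-47)\,w_0+4(64\ln2-37)(2w_K-ab)
+3(9-8\ln2)\,w_d\Big],\label{c4}\\
c_L={}&-\frac{2m_H}{45\pi}\left[
\frac{c_s(3A^2-14AB+43B^2)}{128\pi^3\rho_4^2}+2a\alpha^2C_6\right].
\label{cL}
\end{align}
Equations~(\ref{c4}) and (\ref{cL}) are the new results. The coefficient $c_2$
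is known \cite{Galitskii,BM}, and $c_3$ is that of Ref.~\cite{PHM} supplemented
by two Hartree-Fock terms. The constants $\gamma_3$ and $\gamma_4$ are the
coefficients of $(k_Fa)^3$ and $(k_Fa)^4$ in $m/m^*$ for the zero-range
spin-$\frac12$ gas. They are pure numbers, independent of the host and of the
pressure. Reference~\cite{PHM} gives $\gamma_3\approx-0.26$. We have not
evaluated $\gamma_4$, and it does not enter $c_L$.

In a fully polarized mixture, where $k_F^3=6\pi^2\rho_4x$, the $s$-wave
vertices drop out and $F=f_{\uparrow\uparrow}$. The exchange terms are
unchanged, and the $p$-wave term is multiplied by $2/3$. The expansion then
contains no undetermined number:
\begin{equation}
\frac{m_H}{m^*}=1+2bk_F^2+\frac{2(9w_1+w_d)}{9\pi}k_F^3
+\left(3b_2+\frac2{35}m_H\alpha^2C_6\right)k_F^4
-\frac{2m_HC_7}{45\pi}k_F^5\ln k_F+O(k_F^5).
\label{polarized}
\end{equation}
Here the terms $x^{4/3}$ and $x^{5/3}\ln x$ are fixed entirely by $C_6$ and the
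properties of one $^3$He atom in the host. The quadratic form in
Eq.~(\ref{C7}) is positive definite, so the logarithm is present unless
$A=B=0$.

To see the size of these terms at zero pressure, we use
$\rho_4=0.02183\,$\AA$^{-3}$ and $m_H=2.18\,m_3$ \cite{KSSZ}. We also take
$c_s=238\,$m/s, $\alpha=0.284$, $A\approx-1.2$ \cite{BP,BBPe}, and
$C_6=1.01\times10^4\,$K\,\AA$^6$ \cite{Aziz}. These give $B=0.70$,
$w_d=10.5\,$\AA$^3$, $\alpha^2C_6\approx820\,$K\,\AA$^6$, and
$C_7\approx360\,$K\,\AA$^7$. The van der Waals part of $c_4$ is
$6.3\,$\AA$^4$. In the unpolarized mixture, this part and the logarithm
contribute
\begin{equation}
\frac{\delta m^*}{m_3}\approx-7.7\,x^{4/3}
+\left(0.24+1.10\,\frac a{\text{\AA}}\right)x^{5/3}\ln x .
\label{numbers}
\end{equation}
The estimate $g=-\alpha^2m_4c_s^2/\rho_4$ of Ref.~\cite{BBP} corresponds to
$a\approx-1.1\,$\AA, and the coefficient of the logarithm is then about $-1$.
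For this value of $a$, backflow adds $0.23\,$\AA$^4$ to $c_4$, and each \AA$^3$
of $w_0$ or $w_K$ adds about $0.1\,$\AA$^4$. If $\gamma_4$ is comparable to
$\gamma_3$, the term $\gamma_4a^4$ is less than a tenth of the van der Waals
part. This last statement is only an estimate.

The first term of Eq.~(\ref{numbers}) is $-0.017$ at $x=1\%$ and $-0.14$ at
$x=5\%$. For comparison, the fit of Ref.~\cite{KSSZ} gives total shifts of
$0.075$ and $0.18$ at these concentrations, and the masses extrapolated from
the two experiments differ by about $0.03$. The term is therefore relevant at
the existing level of accuracy. Its size also shows that the series should not
be truncated at concentrations of several percent, where a microscopic
calculation remains necessary.

We have shown that the concentration dependence of the $^3$He effective mass
contains a term $x^{4/3}$ and a logarithm $x^{5/3}\ln x$, and that there is no
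logarithm at lower order. This does not conflict with the numerical results of
Ref.~\cite{KSSZ}. It does mean that the formula fitted to them is an
interpolation, and is not the expansion for $x\to0$. An extrapolation to $m_H$
should include both terms. The logarithm requires no new fit parameter, since
$a$ already appears at order $x^{2/3}$. A calculation for two $^3$He atoms in
pure $^4$He would supply $a$, $w_0$, and $w_K$, and would thereby determine all
two-body input to Eq.~(\ref{c4}).

\begin{table}[h]
\caption{Second-order contributions to the two terms of Eq.~(\ref{master}), for
$k_F=m=1$ and with $e=(11-2\ln2)/70$. The difference $\Gamma$ of the two middle
columns is the contribution to $m_H/m^*$ in units of $4a^2/\pi^2$. It is to be
multiplied by the factor in the second column.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Term & Factor & $\partial_u^2E/g^2N^2\rho_3$ &
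$\langle F\cos\theta\rangle/g^2N$ & $\Gamma$\\
\hline
$W=g^2$ & $1$ & $0$ & $(14\ln2-2)/15$ & $(2-14\ln2)/15$\\
$I_0$ & $2w_0/a$ & $0$ & $(104\ln2-47)/210$ & $(47-104\ln2)/210$\\
$I_K$ & $2w_K/a$ & $8e$ & $(58+104\ln2)/105$ & $(74-128\ln2)/105$\\
$I_d$ & $-2w_d/a$ & $2e/3$ & $(17+16\ln2)/420$ & $(9-8\ln2)/140$\\
Spectrum & $b$ & $-20e/3$ & $-(12+36\ln2)/35$ & $(128\ln2-74)/105$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
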